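\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\git}{\mathbin{/\mkern-6mu/}}
\newcommand{\SL}{\mathrm{SL}_2}
\DeclareMathOperator{\Crimp}{Crimp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\chr}{char}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Moduli Spaces of Isolated Non-Normal Singularities]{Projectivity and Non-Projectivity of Moduli Spaces of Isolated Non-Normal Singularities}
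\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the proper algebraic space $\Crimp^d(X)$, which parametrises the ways of introducing isolated non-normal singularities of total colength $d$ on a projective scheme $X$, is a scheme with projective normalisation, but that it is never projective if $d \geq 3$ and $\dim X \geq 1$. We also prove that in characteristic zero no proper good moduli space of unibranch rational curves of arithmetic genus $d \geq 6$ is projective, provided that it parametrises a curve with $d$ ordinary cusps. Such moduli spaces exist, and can be chosen to be homeomorphic to GIT quotients; in positive characteristic the same construction gives projective schemes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the space $\Crimp^d(X)$ of \emph{crimpings} of a scheme $X$. A crimping of corank $d$ is a finite morphism $f : X \to Y$ for which $\OO_Y \to f_{\ast}\OO_X$ is injective with cokernel of length $d$. If $X$ is a normal variety then $\Crimp^d(X)$ is the moduli space of varieties with normalisation $X$, isolated non-normal singularities and total $\delta$-invariant $d$. We show that this space is not projective once $d \geq 3$, and we find an obstruction to the projectivity of the associated moduli spaces of rational curves.

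Moduli of subrings of finite colength were first studied by Ishii \cite{ishii}, who showed that the subalgebras of given colength in an Artinian algebra form a projective scheme. The space $\Crimp^d(X)$, in which the singular points can move, collide and split, was recently constructed by Dai, Halpern-Leistner, Sun, Tang and Veliz \cite{dhstv}. Using Artin's criteria, they prove that it is an algebraic space, and that it is proper if $X$ is. They do not determine whether it is projective.

The main application in \cite{dhstv} is a construction of proper good moduli spaces of unibranch curves of geometric genus zero, as quotients by $\SL$ of loci in $\Crimp^d(\PP^1)$. The authors observe that this would be a problem in Geometric Invariant Theory (GIT), were it not that they have no ample line bundle on $\Crimp^d(\PP^1)$, and they use $\Theta$-stability instead. We prove that there is no such line bundle for $d \geq 2$, and that the obstruction persists on the unibranch locus and on its quotients.

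\subsection*{Summary of Results} We work over an algebraically closed field $k$. The quotients $f_{\ast}\OO_X/\OO_Y$ form a vector bundle $\QQ$ of rank $d$ on $\Crimp^d(X)$, and we set $\Lambda = \det \QQ$. Our first result says that $\Crimp^d(X)$ is close to being projective.

\begin{thmx} \label{thm: A}
Let $X$ be a quasi-projective scheme. Then $\Crimp^d(X)$ is a scheme, and any finite set of its points lies in an affine open subset. Moreover:
\begin{enumerate}
\item if $X$ is affine then $\Lambda$ is ample; and
\item if $X$ is projective then the normalisation of $\Crimp^d(X)_{\mathrm{red}}$ is projective.
\end{enumerate}
\end{thmx}

The space $\Crimp^1(X)$ is the Hilbert scheme of two points on $X$, and so is projective if $X$ is. For larger $d$ the situation is different.

\begin{thmx} \label{thm: B}
Let $X$ be a projective scheme of dimension at least $1$.
\begin{enumerate}
\item Suppose that $d \geq 3$, or that $d = 2$ and $X$ contains a rational curve. Then there is a non-zero effective $1$-cycle on $\Crimp^d(X)$ on which every line bundle has degree zero. In particular, $\Crimp^d(X)$ is not projective.
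\item If $X$ is a variety and $d \geq 4$, then every morphism from $\Crimp^d(X)$ to a quasi-projective scheme is constant on the locus of crimpings which glue together $d$ disjoint pairs of points.
\end{enumerate}
\end{thmx}

The cycle in Theorem \ref{thm: B} is built from singularities with several branches, so it says nothing about unibranch curves. For a smooth projective curve $X$, let $U^d(X) \subset \Crimp^d(X)$ be the locus where $f$ is bijective. It is closed (cf. Proposition \ref{prop: cover}), and we give it the reduced structure. Its projectivity turns out to depend on the characteristic.

\begin{thmx} \label{thm: C}
Let $X$ be a smooth projective curve of genus $g$, and let $d \geq 2$. There is a finite universal homeomorphism $\nu : \widetilde{U}^d(X) \to U^d(X)$ from a projective scheme. Moreover:
\begin{enumerate}
\item if $\chr k > 0$ then $U^d(X)$ is projective;
\item if $\chr k = 0$ and $d \geq 3g - 1$ then $U^d(X)$ is not projective, and admits no finite morphism to a smooth variety; and
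\item if $\chr k = 0$ and $X$ has gonality at least $4d - 1$ then $\Lambda$ is ample on $U^d(X)$.
\end{enumerate}
\end{thmx}

For $X = \PP^1$ the morphism $\nu$ is $\SL$-equivariant. Our last result concerns quotients.

\begin{thmx} \label{thm: D}
Write $U = U^d(\PP^1)$ and $\widetilde{U} = \widetilde{U}^d(\PP^1)$.
\begin{enumerate}
\item Let $L$ be an ample $\SL$-linearised line bundle on $\widetilde{U}$. Then $\nu(\widetilde{U}^{ss}(L)) \subset U$ has a good quotient $M_L$, which is a proper scheme, and $\widetilde{U} \git_L \SL \to M_L$ is a finite universal homeomorphism. If $\chr k > 0$ then $M_L$ is projective.
\item Suppose $\chr k = 0$ and $d \geq 6$. Let $V$ be an invariant open subset of an invariant closed subscheme of $\Crimp^d(\PP^1)$ containing $U$, and assume that $V$ contains a curve with $d$ ordinary cusps. Then $[V/\SL]$ does not have a projective good moduli space. In particular, no $M_L$ is projective.
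\end{enumerate}
\end{thmx}

\begin{remark}
The second part of Theorem \ref{thm: D} does not depend on how $V$ is defined, nor on the scheme structure given to the unibranch locus. It therefore applies to the moduli spaces of \cite{dhstv} whenever one $d$-cuspidal curve is semistable. We do not decide the case $d = 2$ of Theorem \ref{thm: B} for general $X$, the cases lying between parts (2) and (3) of Theorem \ref{thm: C}, or the cases $d \leq 5$ of Theorem \ref{thm: D}(2).
\end{remark}

\subsection*{Comparison with Other Work} We rely on \cite{dhstv} for the existence and properness of $\Crimp^d(X)$ and for the basic constructions recalled in Section \ref{section: crimpings}. The idea of obtaining a projective cover by recording the support of the singularities is due to Ishii (see the introduction of \cite{dhstv}), and covers of this kind are also used in \cite{dhstv}; the scheme $\widetilde{U}^d(X)$ is one of them. The existence of proper moduli spaces of unibranch rational curves is likewise due to \cite{dhstv}. We include Theorem \ref{thm: D}(1) to show how near to GIT quotients the spaces in Theorem \ref{thm: D}(2) can be. For curves, a closely related stack was introduced by Bozlee, Guevara and Smyth \cite{bgs}.

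Detecting non-projectivity by a numerically trivial effective cycle goes back to Hironaka (cf. \cite[Appendix B]{hartshorne}). The relation behind Theorem \ref{thm: B} is the numerical triviality of the modified diagonal of Gross and Schoen \cite{grossschoen}. Theorems \ref{thm: C}(2) and \ref{thm: D}(2) come from a ruled surface in $U^d(X)$ which has a cuspidal edge. Horrocks \cite{horrocks} showed that non-normal ruled surfaces can fail to embed in any smooth variety, and the first-order obstruction which we use is of the same type as the one in \cite[Exercise III.5.9]{hartshorne}. What is new here is that these configurations occur in the spaces of crimpings.

Other non-projective moduli spaces are known, such as Koll\'ar's examples for polarised manifolds \cite{kollarnonqp} and the recent moduli spaces of curves with $A_r$-singularities in \cite{admissible}.

\subsection*{Outline of the Paper} Section \ref{section: preliminaries} recalls the results which we quote. In Section \ref{section: scheme} we map $\Crimp^d(X)$ to a Grassmannian when $X$ is affine, and deduce Theorem \ref{thm: A}. Theorem \ref{thm: B} is proved in Section \ref{section: gluing}. In Section \ref{section: unibranch} we construct the cover $\nu$ and the ruled surface mentioned above, and prove Theorem \ref{thm: C}. Both constructions are used in Section \ref{section: quotients} to prove Theorem \ref{thm: D}.

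\subsection*{Remarks on the Base Field} The characteristic of $k$ is arbitrary unless we say otherwise. The hypothesis $\chr k = 0$ in Theorems \ref{thm: C}(2) and \ref{thm: D}(2) cannot be dropped, by the first parts of these theorems. It enters mainly through the fact that a line bundle of non-zero degree on a curve has non-zero Chern class in $H^1(\Omega^1)$.

\subsection*{Conventions and Notation} Schemes are of finite type over $k$, and points are closed points. Varieties are integral and separated, and smooth curves are connected. We write $K$ for the canonical bundle of a smooth curve $X$, and $X^{(d)}$ for its $d$th symmetric power. The projective bundle $\PP(\GG)$ parametrises rank one quotients of $\GG$. For $1$-cycles on a proper scheme, $\equiv$ denotes numerical equivalence. If $\gamma$ is a morphism from a smooth projective curve, then $[\gamma]$ is the pushforward of the fundamental cycle.

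\section{Preliminaries} \label{section: preliminaries}

\subsection{Crimpings} \label{section: crimpings} Let $X$ be a quasi-projective scheme.

\begin{defn}[\cite{dhstv}, Definitions 2.1 and 2.2]
A \emph{family of crimpings of $X$ of corank $d$} over a scheme $T$ is a finite $T$-morphism $f : X \times T \to Y$, with $Y$ of finite presentation over $T$, such that $\OO_Y \to f_{\ast}\OO_{X \times T}$ is injective and its cokernel $Q$ is $T$-flat, with support finite over $T$ and fibres of length $d$. The functor of such families is denoted $\Crimp^d(X)$.
\end{defn}

The pushforwards of the sheaves $Q$ to $T$ define the bundle $\QQ$. The annihilator of $Q$ is also an ideal on $X \times T$. It defines the \emph{conductor} of $f$, a closed subscheme which is finite over $T$. Its underlying set, the \emph{support} of $f$, is compatible with base change.

\begin{theorem}[\cite{dhstv}, Section 2] \label{thm: dhstv}
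The functor $\Crimp^d(X)$ is a separated algebraic space of finite type, which is proper if $X$ is projective. Moreover:
\begin{enumerate}
\item If $X = \spec A$ then crimpings over $\spec R$ correspond to $R$-subalgebras $B \subset A \otimes R$ whose quotient is locally free of rank $d$.
\item If $X_0 \subset X$ is open then $\Crimp^d(X_0)$ is the open subspace of $\Crimp^d(X)$ consisting of crimpings with support in $X_0$.
\item Let $Z \subset X \times T$ be a closed subscheme, finite and flat over $T$, and let $B \subset \OO_Z$ be an $\OO_T$-subalgebra with locally free quotient of rank $d$. Then the functions whose restriction to $Z$ lies in $B$ define a family of crimpings over $T$, with $\QQ = \OO_Z/B$.
\end{enumerate}
\end{theorem}

In the situation of (3) with $T = \spec k$, the crimping is bijective if and only if $B$ contains all idempotents of $\OO_Z$.

\begin{remark}
If $d = 1$ in (1), then $B$ acts on $(A \otimes R)/B$ through a homomorphism $B \to R$, whose kernel is the conductor ideal. The conductor is thus flat of degree $2$, and $B$ consists of the functions which are constant on it. This identifies $\Crimp^1(X)$ with $\mathrm{Hilb}^2(X)$.
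\end{remark}

\subsection{Two Criteria for Projectivity}

\begin{theorem}[\cite{benoist}] \label{thm: benoist}
A normal variety in which every finite set of points lies in an affine open subset is quasi-projective.
\end{theorem}

A finite morphism which is bijective on points is a universal homeomorphism, since its diagonal is surjective.

\begin{lemma} \label{lem: frobenius}
Suppose $\chr k = p > 0$, and let $Y' \to Y$ be a finite universal homeomorphism of proper schemes. If $Y'$ is projective then so is $Y$.
\end{lemma}

\begin{proof}
By \cite[Proposition 6.6]{kollarquot}, some iterated Frobenius morphism $Y' \to Y'^{(p^e)}$ factors through $Y$. The resulting morphism $Y \to Y'^{(p^e)}$ is proper and injective, and hence finite.
\end{proof}

\section{The Space of Crimpings is a Scheme} \label{section: scheme}

\subsection{The Affine Case}

\begin{prop} \label{prop: affine}
If $X = \spec A$ then $\Crimp^d(X)$ is a scheme on which $\Lambda$ is ample.
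\end{prop}

\begin{proof}
Write $\mathcal{C} = \Crimp^d(X)$, and write $A$ as an increasing union of finite-dimensional subspaces $A_m$. There is a tautological surjection $A \otimes \OO_{\mathcal{C}} \to \QQ$. As $\mathcal{C}$ is quasi-compact, $A_m \otimes \OO_{\mathcal{C}} \to \QQ$ is surjective for all large $m$. For such $m$ we obtain a morphism $\varphi_m : \mathcal{C} \to \mathrm{Gr}_m$ to the Grassmannian of $d$-dimensional quotients of $A_m$, which pulls back the Pl\"ucker line bundle to $\Lambda$.

The fibre product $\mathcal{C} \times_{\mathrm{Gr}_m} \mathcal{C}$ is a closed subspace of $\mathcal{C} \times \mathcal{C}$. Its $R$-points are the pairs of subalgebras $(B, B')$ with
$$ B \cap (A_m \otimes R) = B' \cap (A_m \otimes R). $$
These closed subspaces decrease with $m$, and their intersection is the diagonal. Since $\mathcal{C} \times \mathcal{C}$ is Noetherian, they equal the diagonal for large $m$, and then $\varphi_m$ is a monomorphism of finite type. By Zariski's main theorem \cite[Tags 03XX and 02LR]{stacks}, $\mathcal{C}$ is a scheme and $\varphi_m$ is quasi-affine. Hence $\Lambda$ is ample.
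\end{proof}

\subsection{The General Case}

\begin{proof}[Proof of Theorem \ref{thm: A}]
The supports of finitely many points of $\Crimp^d(X)$ form a finite subset of $X$, which lies in an affine open subset $X_0$. These points therefore lie in the open subspace $\Crimp^d(X_0)$, which is a quasi-projective scheme by Proposition \ref{prop: affine}. So they have a common affine neighbourhood. This proves the first assertion and (1). The existence of common affine neighbourhoods passes to finite covers, so (2) follows by applying Theorem \ref{thm: benoist} to each component of the normalisation.
\end{proof}

\section{A Numerically Trivial Effective Cycle} \label{section: gluing}

In this section $X$ is a projective scheme of dimension at least $1$, and $d \geq 2$.

\subsection{Gluing Moving Points to Fixed Points} Choose an integral closed curve $C_0 \subset X$, and let $n : C \to C_0$ be its normalisation. Fix distinct points $b_1, \dots, b_d \in C$ lying over smooth points of $C_0$. Let $\Omega \subset C^d$ be the open set of tuples $(a_1, \dots, a_d)$ such that \emph{at most one of the points $b_1, \dots, b_d$ occurs among the $a_i$}; it may occur several times. The complement of $\Omega$ has codimension $2$.

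For $a \in C^d$ and a function $F$ defined near the points $n(a_i)$, $n(b_i)$, set
$$ \ell_i(F) = \begin{cases} F(n(a_i)) - F(n(b_i)) & \text{if } a_i \neq b_i, \\ d(F \circ n)(b_i) & \text{if } a_i = b_i. \end{cases} $$

\begin{lemma} \label{lem: phi}
There is a morphism $\varphi : \Omega \to \Crimp^d(X)$ which sends $a$ to the crimping defined by $\ell_1 = \cdots = \ell_d = 0$.
\end{lemma}

\begin{proof}
We first check that the $\ell_i$ are linearly independent for $a \in \Omega$. Evaluations at distinct points of $X$, together with the derivatives along $C_0$ at the points $n(b_i)$, are independent. It is therefore enough to show that the multigraph with an edge $\{n(a_i), n(b_i)\}$ for each $i$ with $a_i \neq b_i$ has no cycle. A cycle has as many vertices as edges, and the points $n(b_i)$ are distinct, so its vertices would be exactly the $n(b_i)$ for the edges $i$ in the cycle. If $i$ is such an edge, it follows that $a_i = b_j$ for an edge $j$ of the cycle, and that $a_j = b_l$ for some $l \neq j$. This contradicts $a \in \Omega$.

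Over $\Omega$, the divisor $a_i + b_i$ maps isomorphically onto a closed subscheme $Z_i \subset X \times \Omega$, flat of degree $2$. Each point of $\Omega$ has an affine neighbourhood $\spec R$ over which all the $Z_i$ lie in an affine open subset $\spec A \subset X$. By the previous paragraph, the map
$$ A \otimes R \to \bigoplus_{i=1}^d \OO_{Z_i}/R $$
is surjective. Its kernel is an intersection of subalgebras, and so defines a morphism $\spec R \to \Crimp^d(X)$. On overlaps these morphisms agree on points. They glue, since $\Omega$ is reduced and $\Crimp^d(X)$ is separated.
\end{proof}

\subsection{Two Relations} Fix points $c_1, \dots, c_d \in C \setminus \{b_1, \dots, b_d\}$. For a non-empty subset $I \subset \{1, \dots, d\}$, map $C$ to $C^d$ by sending $x$ to the tuple with $a_i = x$ for $i \in I$ and $a_i = c_i$ for $i \notin I$. The image lies in $\Omega$. Composing with $\varphi$ gives
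$$ \gamma_I : C \to \Crimp^d(X), $$
which is non-constant because $n(x)$ lies in the support of $\gamma_I(x)$. We write $\gamma_i$, $\gamma_{ij}$ and $\gamma_{ijl}$ when $I$ has one, two or three elements.

\begin{lemma} \label{lem: cube}
For every $I$ we have
\begin{equation} \label{eqn: cube}
[\gamma_I] \equiv \sum_{\{i,j\} \subset I} [\gamma_{ij}] - (|I| - 2) \sum_{i \in I} [\gamma_i].
\end{equation}
If $C \cong \PP^1$ then $[\gamma_{ij}] \equiv [\gamma_i] + [\gamma_j]$.
\end{lemma}

\begin{proof}
If $M$ is a line bundle on $\Crimp^d(X)$, then $\varphi^{\ast}M$ extends to the smooth variety $C^d$. It therefore suffices to prove the corresponding relations between the curves in $C^d$. By the theorem of the cube, $\Pic C^d$ is generated by pullbacks along the projections $C^d \to C^2$.

Take a pullback from the first two factors, and let $m_I$ be its degree on the curve indexed by $I$. Then $m_I$ depends only on $I \cap \{1,2\}$, and vanishes if this set is empty. If $1, 2 \in I$, the right hand side of \eqref{eqn: cube} has degree $m_{12} + (|I|-2)(m_1 + m_2) - (|I|-2)(m_1 + m_2) = m_I$. If $I \cap \{1,2\} = \{i\}$, it has degree $(|I|-1)m_i - (|I|-2)m_i = m_I$. In the remaining case both sides vanish. The last assertion holds because $\Pic (\PP^1)^d$ is generated by pullbacks from single factors.
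\end{proof}

Gluing a point to both $b_1$ and $b_2$ has the same effect as gluing it to $b_1$ and gluing $b_1$ to $b_2$. This gives a second relation, which does not come from $C^d$.

\begin{lemma} \label{lem: specialisation}
For $i \neq j$ there is an effective (possibly zero) $1$-cycle $R_{ij}$ with
$$ [\gamma_i] \equiv [\gamma_{ij}] + R_{ij}. $$
\end{lemma}

\begin{proof}
We may take $(i,j) = (1,2)$. Let $\Sigma \subset C \times C \times \Crimp^d(X)$ be the closure of the graph of the rational map $(x,y) \mapsto \varphi(x, y, c_3, \dots, c_d)$. It is a proper integral surface, flat over $C$ via $y$, so its fibres are numerically equivalent. The rational map is defined at every point of $C \times \{c_2\}$, so the fibre over $c_2$ is the graph of $\gamma_1$.

If $x \notin \{b_1, \dots, b_d\}$ then $(x, b_1, c_3, \dots, c_d) \in \Omega$, and the conditions $\ell_1 = \ell_2 = 0$ at this point read $F(n(x)) = F(n(b_1)) = F(n(b_2))$. They are the same as the conditions $\ell_1 = \ell_2 = 0$ at $(x, x, c_3, \dots, c_d)$. Hence the fibre over $b_1$ contains the graph of $\gamma_{12}$. Pushing the two fibres forward to $\Crimp^d(X)$ proves the lemma.
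\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: B}]
For distinct $i, j, l$, Lemmas \ref{lem: cube} and \ref{lem: specialisation} give
\begin{equation} \label{eqn: trivial}
[\gamma_{ijl}] + R_{ij} + R_{jl} + R_{li} \equiv 0.
\end{equation}
If $C \cong \PP^1$ they give $[\gamma_2] + R_{12} \equiv 0$. This proves (1).

For (2), let $M$ be the pullback of an ample line bundle along the given morphism. Then $M$ is nef, so it has degree zero on every $R_{ij}$ by \eqref{eqn: trivial}. By Lemma \ref{lem: specialisation} it has the same degree $m \geq 0$ on all of the $\gamma_i$ and $\gamma_{ij}$. For $|I| = 4$, its degree on $\gamma_I$ is $6m - 8m$ by \eqref{eqn: cube}. So $m = 0$, and the morphism contracts every $\gamma_i$, for every choice of $C_0$, $b_j$ and $c_j$.

The locus in question is the image of the variety of $2d$-tuples of distinct points of $X$. By density it is enough to compare two disjoint tuples of smooth points of $X$. By Bertini's theorem there is an integral curve $C_0$ which passes through these $4d$ points and is smooth at them. We pass from one tuple to the other by replacing one point at a time. If we label the point being replaced as $a_i$ and its partner as $b_i$, then each step stays on a curve of the form $\gamma_i$. The two tuples therefore have the same image.
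\end{proof}

\section{Unibranch Crimpings of Curves} \label{section: unibranch}

In this section $X$ is a smooth projective curve of genus $g$, and $d \geq 2$.

\subsection{A Projective Cover} Let $H$ be the scheme of pairs $(D, B)$, where $D \in X^{(d)}$ and $B \subset \OO_{2D}$ is a subalgebra of codimension $d$. It is closed in a Grassmann bundle over $X^{(d)}$, and so is projective. By Theorem \ref{thm: dhstv}(3) it maps to $\Crimp^d(X)$. Let $\widetilde{U}^d(X) \subset H$ be the set of pairs satisfying
\begin{equation} \label{eqn: ranks}
\dim \mathrm{coker}(B \to \OO_{2D'}) \geq \deg D' \quad \text{for all divisors } 0 \leq D' \leq D.
\end{equation}
After pulling back along the finite surjection $X^d \to X^{(d)}$, this becomes a finite set of upper bounds on the ranks of maps of vector bundles. So $\widetilde{U}^d(X)$ is closed in $H$, and we give it the reduced structure.

\begin{prop} \label{prop: cover}
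The locus $U^d(X)$ is closed, and $H \to \Crimp^d(X)$ restricts to a finite universal homeomorphism $\nu : \widetilde{U}^d(X) \to U^d(X)$.
\end{prop}

\begin{proof}
Suppose $(D, B)$ satisfies \eqref{eqn: ranks}, and write $D = \sum m_p p$. The image $B_p$ of $B$ in $\OO_{2m_p p}$ has codimension at least $m_p$. As $B \subset \prod B_p$ and $B$ has codimension $\sum m_p$, we find that $B = \prod B_p$ and that $B_p$ has codimension exactly $m_p$. So the crimping is bijective, with $\delta$-invariant $m_p$ at $p$. In particular it determines $(D, B)$.

Conversely, let $f : X \to Y$ be a bijective crimping, and let $\delta_p$ be the colength of $\OO_{Y,f(p)}$ in $\OO_{X,p}$. The orders of vanishing of the elements of $\OO_{Y,f(p)}$ form a numerical semigroup with gaps $n_1 < \cdots < n_{\delta_p}$. For $0 \leq j \leq n_i$, at least one of $j$ and $n_i - j$ is a gap, which gives the classical bound $n_i \leq 2i - 1$. The colength of $\OO_{Y,f(p)} + \mm_p^{2m}$ is the number of gaps less than $2m$, and so is at least $m$ for $m \leq \delta_p$. Taking $m = \delta_p$ shows that $\mm_p^{2\delta_p} \subset \OO_{Y,f(p)}$. Thus $f$ comes from a pair with $D = \sum \delta_p p$, and this pair satisfies \eqref{eqn: ranks}.

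The proper morphism $\widetilde{U}^d(X) \to \Crimp^d(X)$ is therefore injective, with image $U^d(X)$.
\end{proof}

Together with Lemma \ref{lem: frobenius}, this proves the first assertion and part (1) of Theorem \ref{thm: C}. \emph{For the rest of this section we assume $\chr k = 0$.}

\subsection{A Ruled Surface with a Cuspidal Edge} \label{section: surface} For any effective divisor $D$, differentiation gives a surjection $\OO_{2D} \to K|_D$. Its kernel is a subalgebra containing all idempotents. For $D \in X^{(d)}$ these kernels define a section of $\widetilde{U}^d(X) \to X^{(d)}$, and so a finite morphism
$$ j : X^{(d)} \to U^d(X), \qquad D \mapsto \{F : dF \in K(-D)\}. $$
The crimpings with $d$ ordinary cusps are the $j(D)$ with $D$ reduced.

Fix an effective divisor $E$ of degree $d - 2$. Let $\GG$ be the rank $2$ vector bundle on $X$ with fibres
$$ \GG_p = K(-E-p)/K(-E-3p), $$
and let $\pi : S = \PP(\GG) \to X$. Let $\sigma \subset S$ be the section given by the quotients $K(-E-p)/K(-E-2p)$, which we identify with $X$. Let $\phi$ be a fibre of $\pi$. A point of $S$ is a pair $(p, \lambda)$, where $\lambda$ is a non-zero functional on $\GG_p$, taken up to scale.

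\begin{lemma} \label{lem: psi}
There is a morphism $\psi : S \to U^d(X)$ given by
$$ \psi(p, \lambda) = \{F : dF \in K(-E-p), \ \lambda(dF) = 0\}. $$
On $\sigma$ it is the map $p \mapsto j(E + 2p)$. We have $\psi^{\ast}\Lambda \cdot \phi = 1$ and $\psi^{\ast}\Lambda \cdot \sigma = 6g - 2d - 2$.
\end{lemma}

\begin{proof}
Over $S$ we have surjections of vector bundles
$$ \OO_{2(E+3p)} \xrightarrow{\ d\ } K|_{E+3p} \longrightarrow K|_{E+3p}/\ker \lambda, $$
where the last bundle has rank $d$. The kernel of the composition is a subbundle, whose fibres contain all idempotents. As $S$ is reduced, we may check on fibres that it is closed under multiplication. If $F$ and $G$ lie in the fibre at $(p, \lambda)$, then $d(FG) = F\,dG + G\,dF$ lies in $K(-E-p)$. Since $dF$ and $dG$ vanish at $p$, both $F$ and $G$ are constant modulo $\mm_p^2$. Hence
$$ \lambda(d(FG)) = F(p)\lambda(dG) + G(p)\lambda(dF) = 0. $$
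Theorem \ref{thm: dhstv}(3) now gives $\psi$.

The bundle $\psi^{\ast}\QQ$ is an extension of a bundle pulled back from $X$ by $\OO_{\PP(\GG)}(1)$, so it has degree $1$ on $\phi$. Its restriction to $\sigma$ has fibres $K|_{E+2p}$, and has a filtration whose graded pieces are a trivial bundle, $K(-E)$ and $K^2(-E)$. Its degree is therefore $3(2g-2) - 2(d-2)$.
\end{proof}

Let $2\sigma$ be the first infinitesimal neighbourhood of $\sigma$ in $S$, and let $\mathcal{I} \subset \OO_{2\sigma}$ be the ideal of $\sigma$. The projection $\pi$ is a retraction of $2\sigma$ onto $\sigma = X$. The next lemma shows that $\psi$ collapses $2\sigma$ along a different retraction.

\begin{lemma} \label{lem: retraction}
There is a retraction $r : 2\sigma \to X$ such that $\psi|_{2\sigma} = \psi|_{\sigma} \circ r$, and such that the derivation $r^{\ast} - \pi^{\ast}$ induces an isomorphism $\theta : K \to \mathcal{I}$.
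\end{lemma}

\begin{proof}
For a morphism $h : 2\sigma \to X$, write $\Gamma_h \subset X \times 2\sigma$ for its graph. The family $\psi|_{2\sigma}$ consists of the functions $F$ with $dF \in W$, where $W \subset K(-E-\Gamma_{\pi})$ is the kernel of the universal functional $\lambda$.

Work over an open subset of $X$ on which there are an \'etale coordinate $t$ and an equation $e$ for $E$, and put $u = \pi^{\ast}t$. Near $\Gamma_{\pi}$, the sheaf $K(-E-\Gamma_{\pi})$ is generated by $\omega = e \cdot (t-u)\,dt$. We normalise $\lambda$ so that $\lambda(\omega) = 1$, and put $\varepsilon = \lambda((t-u)\omega)$. Then $\varepsilon$ generates $\mathcal{I}$, and $\varepsilon^2 = 0$. For a function $G$ we have
$$ \lambda(G\omega) = G(u) + \varepsilon\, \partial_t G(u) = G(u + \varepsilon). $$
Hence, near $\Gamma_{\pi}$, the sheaf $W$ is the submodule generated by
$$ e \cdot (t-u)(t-u-\varepsilon)\,dt = e \cdot (t - u - \varepsilon/2)^2\,dt. $$
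As $t$ is \'etale, there is a unique local retraction $r$ with $r^{\ast}t = u + \varepsilon/2$, and we have shown that $W = K(-E-2\Gamma_r)$.

The divisor $2\Gamma_r$ determines $r$, because $2r^{\ast}t$ is the trace of $t$ on $\OO_{2\Gamma_r}$. The local retractions therefore glue. The equality $W = K(-E-2\Gamma_r)$ says exactly that $\psi|_{2\sigma} = \psi|_{\sigma} \circ r$. Finally $\theta(dt) = \varepsilon/2$, so $\theta$ is an isomorphism.
\end{proof}

\subsection{The Obstruction}

\begin{prop} \label{prop: relation}
Let $N$ be a line bundle on $S$. Suppose that on a neighbourhood of $\sigma$ it is isomorphic to $\psi^{\ast}M$, where $M$ is a line bundle on an open neighbourhood of $\psi(\sigma)$ in $U^d(X)$. Then
\begin{equation} \label{eqn: relation}
N \cdot \sigma = (6g - 2d - 2)\, (N \cdot \phi).
\end{equation}
\end{prop}

\begin{proof}
The line bundles $N'$ on $S$ with $N'|_{2\sigma} \cong r^{\ast}(N'|_{\sigma})$ form a subgroup of $\Pic S$. By Lemma \ref{lem: retraction} it contains $N$ and $\psi^{\ast}\Lambda$. Put $a = N \cdot \phi$. As $\psi^{\ast}\Lambda \cdot \phi = 1$, we can write $N \cong \psi^{\ast}\Lambda^a \otimes \pi^{\ast}L$ with $L \in \Pic X$. It follows that $\pi^{\ast}L|_{2\sigma} \cong r^{\ast}L$.

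Consider the exact sequence
$$ 0 \to \mathcal{I} \xrightarrow{\ s \mapsto 1+s\ } \OO_{2\sigma}^{\times} \to \OO_{\sigma}^{\times} \to 1. $$
The global units on $\sigma$ are constants, so $H^1(\mathcal{I}) \to \Pic(2\sigma)$ is injective. If $(g_{\alpha\beta})$ is a cocycle for $L$, then $r^{\ast}L \otimes \pi^{\ast}L^{-1}$ has the cocycle
$$ r^{\ast}g_{\alpha\beta}/\pi^{\ast}g_{\alpha\beta} = 1 + \theta(dg_{\alpha\beta}/g_{\alpha\beta}). $$
Since this line bundle is trivial and $\theta$ is an isomorphism, the class of $(dg_{\alpha\beta}/g_{\alpha\beta})$ in $H^1(X, K) \cong k$ vanishes. Up to sign this class is $\deg L$. As $\chr k = 0$ we obtain $\deg L = 0$, and \eqref{eqn: relation} follows from Lemma \ref{lem: psi}.
\end{proof}

The following consequence requires no information about the fibres of $\pi$ away from $\sigma$. This is why Theorem \ref{thm: D}(2) holds for an arbitrary stability condition.

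\begin{cor} \label{cor: contracted}
If $d \geq 3g - 1$, then every morphism from an open neighbourhood of $\psi(\sigma)$ in $U^d(X)$ to a projective space is constant on $\psi(\sigma)$.
\end{cor}

\begin{proof}
Composing with $\psi$ gives a rational map from $S$ to a projective space. It is defined along $\sigma$, and extends over the complement of finitely many points. The pullback of $\OO(1)$ extends to a line bundle $N$ on $S$, and $N \cdot \phi \geq 0$ because a general fibre avoids these points. Since $6g - 2d - 2 \leq 0$, Proposition \ref{prop: relation} gives $N \cdot \sigma \leq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: C}(2)]
Suppose $U^d(X) \to P$ is a finite morphism to a smooth variety. Choose an affine open subset $P_0 \subset P$ containing the image of the point $\sigma \cap \phi$. The complement of $P_0$ is the support of an effective Cartier divisor. Pulling back to $S$ gives a line bundle $N$ with a section which is non-zero at $\sigma \cap \phi$, so $N \cdot \phi \geq 0$. The image of $\sigma$ is a complete curve which meets $P_0$ and cannot be contained in it, so $N \cdot \sigma > 0$. This contradicts \eqref{eqn: relation}.
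\end{proof}

\subsection{Curves of Large Gonality} Some condition on the genus is needed in Theorem \ref{thm: C}(2), as we now show by integrating regular differentials.

\begin{proof}[Proof of Theorem \ref{thm: C}(3)]
We first define a map of vector bundles $\alpha : H^0(X, K) \otimes \OO \to \QQ$ on $U^d(X)$. Let $\spec R \subset U^d(X)$ be an open subset over which the conductor $Z$ lies in an affine open subset $\spec A \subset X$. The $R$-linear map $d : A \otimes R \to H^0(K|_Z)$ has finitely generated target and is surjective on fibres, so it is surjective. Given $\omega \in H^0(X,K)$, choose $F$ with $dF|_Z = \omega|_Z$, and let $\alpha(\omega)$ be the class of $F$ in $\QQ$.

To see that this is well defined, suppose $dF|_Z = 0$. At each point of $\spec R$, the fibre of $Z$ contains the conductor of the corresponding crimping, so $F$ is locally constant on that conductor. As the crimping is bijective, the class of $F$ vanishes in the fibre of $\QQ$. Since $U^d(X)$ is reduced, the class of $F$ is zero.

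At a point $\nu(D, B)$, the map $\alpha$ is the composition
$$ H^0(X, K) \to K|_{2D - D_{\mathrm{red}}} \cong \OO_{2D}/(\text{locally constant functions}) \to \OO_{2D}/B, $$
where the isomorphism is inverse to $d$. The divisor $2D - D_{\mathrm{red}}$ has degree at most $2d - 1$. Given two points of $U^d(X)$, let $D^+$ be the sum of the two such divisors. Its degree is less than the gonality, so $h^0(\OO(D^+)) = 1$ and $H^0(X,K) \to K|_{D^+}$ is surjective. Hence $\alpha$ is surjective at both points. If its kernels at the two points agree, then so do the kernels in $K|_{D^+}$. Each crimping consists of the $F$ for which $dF$ lies in the corresponding kernel, so the two crimpings agree.

Thus $\alpha$ defines an injective, and hence finite, morphism from $U^d(X)$ to a Grassmannian, which pulls back the Pl\"ucker line bundle to $\Lambda$.
\end{proof}

\section{Moduli Spaces of Unibranch Rational Curves} \label{section: quotients}

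We now take $X = \PP^1$ and $G = \SL$, and identify $X^{(d)}$ with the space $\PP^d$ of binary forms. The group $G$ acts on the Grassmann bundle containing $\widetilde{U}$, so $\widetilde{U}$ carries ample linearised line bundles; one can take $\OO_{\PP^d}(a) \otimes \Lambda$ for large $a$.

\subsection{Descending GIT Quotients}

\begin{proof}[Proof of Theorem \ref{thm: D}(1)]
Let $s$ be an invariant section of a positive power of $L$, and let $\widetilde{U}_s$ be its non-vanishing locus. Then $U_s = \nu(\widetilde{U}_s)$ is open and invariant. It is affine by Chevalley's theorem, since $\widetilde{U}_s \to U_s$ is finite and surjective. The morphism $\widetilde{U}_s \git G \to U_s \git G$ is finite. It is also bijective, as the points on each side correspond to closed orbits. So it is a universal homeomorphism.

For a second invariant section $s'$, the subset $\widetilde{U}_{ss'}$ is saturated in $\widetilde{U}_s$. Hence $U_{ss'}$ is saturated in $U_s$, and $U_{ss'} \git G$ is open in $U_s \git G$. The affine quotients therefore glue to a good quotient $M_L$ of $\nu(\widetilde{U}^{ss}(L))$, which receives a finite universal homeomorphism from the projective scheme $\widetilde{U} \git_L G$. It follows that $M_L$ is separated and universally closed. If $\chr k > 0$ it is projective by Lemma \ref{lem: frobenius}.
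\end{proof}

\subsection{Non-Projectivity in Characteristic Zero} Assume $\chr k = 0$ and $d \geq 6$, and let $V$ be as in Theorem \ref{thm: D}(2). If $[V/G]$ has a good moduli space $M$ which is a scheme, then $q : V \to M$ is a good quotient \cite{alper}; in particular $q$ is affine.

\begin{lemma} \label{lem: binary}
Suppose $[V/G]$ has a good moduli space $M$ which is a proper scheme. Then $j^{-1}(V)$ is the set of semistable binary forms, and $q \circ j$ induces a finite morphism $\PP^d \git G \to M$.
\end{lemma}

\begin{proof}
The invariant open set $V' = j^{-1}(V) \subset \PP^d$ is non-empty, as $V$ contains a curve with $d$ ordinary cusps. It is finite over $V$, and so affine over $M$. It is therefore covered by invariant affine open subsets of $\PP^d$. The complement of any non-empty such subset is an invariant hypersurface, whose equation is invariant since $G$ has no non-trivial characters. Hence $V'$ is the preimage, in the semistable locus, of a non-empty open subset $M' \subset \PP^d \git G$, and $M' = V' \git G$. As $V' \to V$ is finite and $G$ is reductive, $M' \to M$ is finite. So $M'$ is proper, and equals the irreducible variety $\PP^d \git G$.
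\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: D}(2)]
Suppose $[V/G]$ has a projective good moduli space $M$. In Section \ref{section: surface}, take $E$ to consist of $d - 2$ distinct points. A binary form of degree $d$ is semistable if all its roots have multiplicity at most $d/2$, and is stable if these inequalities are strict \cite[Chapter 4]{mfk}. As $d \geq 6$, the divisor $E + 2p$ is semistable for all $p \in \PP^1$, and is stable for $p \notin E$. By Lemma \ref{lem: binary}, the curve $\psi(\sigma)$ lies in $V \cap U$.

If $p, p' \notin E$, an element of $G$ which takes $E + 2p$ to $E + 2p'$ preserves $E$, and there are only finitely many elements preserving $E$. So $p \mapsto E + 2p$ gives a non-constant map to $\PP^d \git G$. By Lemma \ref{lem: binary} again, $q$ is non-constant on $\psi(\sigma)$. This contradicts Corollary \ref{cor: contracted} with $g = 0$.

Finally, let $L$ be an ample linearised line bundle on $\widetilde{U}$. It restricts to an ample line bundle on the invariant closed subscheme $\PP^d \subset \widetilde{U}$ given by the section defining $j$. A binary form with distinct roots is therefore $L$-semistable. So $V = \nu(\widetilde{U}^{ss}(L))$ contains a curve with $d$ ordinary cusps, and $M_L$ is not projective.
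\end{proof}

\end{document}
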